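\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem*{examp*}{Example}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\uhp{\mathfrak{H}}
\newcommand\M{\mathcal{M}}
\newcommand\SL{\mathrm{SL}}
\newcommand\supp{\operatorname{supp}}
\newcommand\rad{\operatorname{rad}}
\newcommand\leg[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand\mat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Eta-quotients that are Hecke eigenforms]{Finiteness of the eta-quotients that are Hecke eigenforms, in all weights and levels}
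\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, up to rescaling the variable, only finitely many holomorphic eta-quotients are Hecke eigenforms. The weight may be integral or half-integral, and no restriction is placed on the weight, the level or the multiplier system. The same holds for sums of a bounded number of eigenforms. In half-integral weight, a single Hecke operator $T_{\ell^2}$ already forces finiteness among levels prime to $\ell$. As an application, we settle the finiteness question for the weakly admissible eta-quotients of X.-J. Zhu.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Eta-quotients and Hecke operators}
Let $\eta(\tau)=q^{1/24}\prod_{n\geq1}(1-q^n)$, where $q=e^{2\pi i\tau}$ and $\tau$ lies in the upper half plane $\uhp$. An \emph{eta-quotient} is a finite product
\[
f(\tau)=\prod_n\eta(n\tau)^{r_n}
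\]
with integers $r_n$, not all zero. Its weight is $k=\frac12\sum r_n$, and its level $N$ is the least common multiple of the $n$ with $r_n\neq0$. It is \emph{primitive} if these $n$ have greatest common divisor $1$. Every eta-quotient is a rescaling $f_0(A\tau)$ of a unique primitive one. We call $f$ \emph{holomorphic} if it has no poles at the cusps. Then $k\geq\frac12$ and $f\in M_k(\Gamma_0(N),\chi)$, where $\chi$ is the multiplier system of $f$.

If $g=\sum a(m)q^{m/24}$ lies in this space, then $g(24\tau)$ has level $576N$ and a real Dirichlet character. For each prime $\ell\nmid6N$, the double coset of $\mat100{\ell^2}$ therefore gives an operator on $M_k(\Gamma_0(N),\chi)$, namely
\begin{equation}\label{eq:T}
T_{\ell^2}g=\sum_m\Bigl(a(\ell^2m)+\varepsilon_\ell(m)a(m)+\ell^{2k-2}a(m/\ell^2)\Bigr)q^{m/24}.
\end{equation}
Here $\varepsilon_\ell(m)=\pm\ell^{k-3/2}\leg m\ell$ if $k\notin\Z$, and $\varepsilon_\ell(m)=\pm\ell^{k-2}\sum_{b=1}^{\ell-1}e^{2\pi ibm/\ell}$ if $k\in\Z$. The sign does not depend on $g$ or $m$.

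We call $g$ an \emph{eigenform} if it is an eigenvector of $T_{\ell^2}$ for all but finitely many $\ell$. In half-integral weight this is the usual notion. In integral weight it is weaker than the usual one, because $T_{\ell^2}$ differs from $T_\ell^2$ by a constant. For instance, a sum of arbitrarily many quadratic twists of a newform counts as one eigenform.

The search for eigenforms among eta-quotients has a long history. Dummit, Kisilevsky and McKay \cite{DKM85} found the eta-quotients with nonnegative exponents and multiplicative coefficients. Martin \cite{Mar96} allowed negative exponents. He classified the $f$ of integral weight and with a Dirichlet character such that both $f$ and its Fricke transform are eigenvectors of all Hecke operators. In half-integral weight, Lemke Oliver \cite{Lem13} classified the eta-quotients that are unary theta functions, Yang \cite{Yan14} determined Shimura lifts in level one, and Irez Aydin and Inam \cite{AI23} gave a table for nonnegative exponents. Zhu \cite[Section 9]{Zhu24} allowed arbitrary multiplier systems and found thousands of eigenforms by locating one-dimensional spaces. To our knowledge, neither the weight nor the level of a primitive example has been bounded in this generality. Our main theorem bounds both.

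\begin{thm}\label{thm:main}
For each $d\geq1$, only finitely many primitive holomorphic eta-quotients are sums of at most $d$ eigenforms.
\end{thm}

The half-integral case has a particular difficulty. A newform of integral weight has a nonzero first coefficient, and this is a strong constraint on a form whose zeros all lie at cusps. In half-integral weight, \eqref{eq:T} only relates coefficients in the same square class, so it does not directly bound the order of vanishing. Our proof makes no use of a first coefficient.

\subsection{A single Hecke operator}
Serre \cite{Ser85} determined the lacunary even powers of $\eta$ by testing the operator $T_{11}$. One operator is also nearly enough when the weight and the level both vary.

\begin{thm}\label{thm:one}
Fix a prime $\ell\geq5$ and $d\geq1$. Consider the primitive holomorphic eta-quotients of level prime to $\ell$ that are annihilated by a nonzero polynomial in $T_{\ell^2}$ of degree at most $d$.
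\begin{enumerate}
\item[(a)] Their weights are at most $7\ell^{8d}$.
\item[(b)] All but finitely many of them have the form $g_0(A\tau)h_0(B\tau)$, where $g_0,h_0$ belong to a finite set of holomorphic eta-quotients of half-integral weight.
\end{enumerate}
In particular, only finitely many of them have half-integral weight.
\end{thm}

\begin{examp*}
The products in (b) do occur. We have
\[
\eta(\tau)\eta(B\tau)=\sum_{x,y\geq1}\leg{12}{xy}q^{(x^2+By^2)/24}.
\]
If $\leg{-B}{\ell}=-1$, then $\ell\mid x^2+By^2$ only when $\ell$ divides both $x$ and $y$, and this form is an eigenvector of $T_{\ell^2}$.
\end{examp*}

\subsection{Application}
Zhu calls a holomorphic eta-quotient \emph{weakly admissible} if it spans $M_k(\Gamma_0(N),\chi)$ or $S_k(\Gamma_0(N),\chi)$. He asks for the list of all of them, if that list is finite \cite[Section 10]{Zhu24}.

\begin{coro}\label{coro:admissible}
There are infinitely many weakly admissible eta-quotients, but they are the rescalings of only finitely many primitive eta-quotients.
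\end{coro}

\subsection{The method, structure of the paper, and notations}
Section \ref{sec:local} recalls the action of the $p$-adic metaplectic group on modular forms. The proofs then rest on three steps.

In Section \ref{sec:weight} we show that a linear recurrence at one prime bounds the weight. We use the Wronskian method that Voloch \cite{Vol85} and Brownawell and Masser \cite{BM86} developed for unit equations.

In Section \ref{sec:separated} we show that a primitive eta-quotient of bounded weight and large level is a product of two factors that behave like functions of independent variables. The factors come from a theorem of Mersmann \cite{Mer91,Bha17}. Their independence, which must be uniform in the level, comes from the spectral gap for Hecke operators and the balancing device of Bourguignon, Li and Yau \cite{BLY94}. Theorem \ref{thm:one} follows in Section \ref{sec:one}.

In Section \ref{sec:exponents} we bound the exponent of every prime in the level. The product structure of an eta-quotient produces more characters of a compact $p$-adic group than a few irreducible representations can contain. The intertwining argument used there goes back to Howe \cite{How77}.

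Sections \ref{sec:main} and \ref{sec:application} prove Theorem \ref{thm:main} and Corollary \ref{coro:admissible}, and Section \ref{sec:misc} records what remains open.

The letters $p,\ell$ denote primes, $v_p$ is the $p$-adic valuation, and $\rad N=\prod_{p\mid N}p$. ``Half-integral'' means in $\frac12+\Z$. For $g=\sum a(m)q^{m/24}$ we put
\[
\supp g=\{m\colon a(m)\neq0\},\qquad U_pg=\sum_m a(pm)q^{m/24},\qquad g_{r,Q}=\sum_{m\equiv r\bmod Q}a(m)q^{m/24}.
\]
There are only finitely many holomorphic eta-quotients of a given weight and level \cite[Section 2]{Bha17}. We use this fact freely.

\section{Local actions on modular forms}\label{sec:local}

For $k\in\frac12\Z$, let $\M_k^!$ be the space of holomorphic functions $g$ on $\uhp$ such that $g/\eta^{2k}$ is a modular function for some congruence subgroup. Let $\M_k\supseteq\mathcal S_k$ be the subspaces of forms that are holomorphic, respectively zero, at all cusps. If $f$ is an eta-quotient of weight $k$ and level $N$, then $f/\eta^{2k}$ is invariant under $\Gamma(24N)$.

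The double cover of $\SL_2(\Q)$ acts on $\M_k^!$ by $\gamma g=g|_k\gamma^{-1}$. This extends to a smooth action of the metaplectic double cover of $\SL_2$ over the finite adeles; see \cite{Gel76} and Deligne's appendix to \cite{SS77}. The action respects products of forms. Let $G_p$ be the preimage of $\SL_2(\Q_p)$. These groups commute for distinct $p$. For odd $p$, each pro-$p$ subgroup of $\SL_2(\Q_p)$ has a unique pro-$p$ lift, with which we identify it.

Let $K_j$ be the group of matrices $\mat{\alpha}{p^{-j}\beta}{p^j\gamma}{\delta}$ with $\mat\alpha\beta\gamma\delta\in\SL_2(\Z_p)$. Let $K_j(e)$ be the subgroup where the latter matrix is the identity modulo $p^e$. We need two facts.
\begin{enumerate}
\item[(F1)] For $x\in\Q_p$, the canonical lift of $\mat1x01$ multiplies each Fourier term $q^\nu$ by $\psi(\nu x)$. Here $\psi$ is an additive character of $\Q_p$ with kernel $\Z_p$.
\item[(F2)] If $v_p(n)=j$, then $\eta(n\tau)$ is an eigenvector of the preimage of $K_j$. The preimage of $K_j(2)$ acts on it by signs. If $p\geq5$, the whole preimage of $K_j$ acts by signs, so its pro-$p$ subgroups act trivially.
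\end{enumerate}
Fact (F2) holds because $\eta^2$ transforms under $\SL_2(\Z)$ by a character of level $12$.

For $p\geq5$, let $\mathcal I_p$ be the set of forms in $\bigcup_k\M_k^!$ that have period $24$ and are fixed by the pro-$p$ group of matrices congruent to $\mat1*01$ modulo $p$.

\begin{lemm}\label{lemm:U}
Let $p\geq5$. In each weight, $U_p$ maps $\mathcal I_p$ injectively into itself. If $f$ is an eta-quotient of level $N$, then $U_p^jf\neq0$ for all $j\geq0$, and $U_p^jf\in\mathcal I_p$ for $j\geq v_p(N)$.
\end{lemm}
\begin{proof}
Let $g\in\mathcal I_p$, and lift $K_0$ to the stabilizer of $\eta$ in its preimage. The form $g(\tau/p)$ generates a representation of $K_0/K_0(1)=\SL_2(\F_p)$, and it is fixed by the lower unipotent subgroup. By (F1), $U_pg$ is its image under the averaging operator $\pi$ of the upper unipotent subgroup. Thus $U_pg\in\mathcal I_p$.

Injectivity is equivalent to the invertibility of $X=\pi\mat0{-1}10\pi$ on the image of $\pi$. This follows from the standard quadratic relations. We have $(X-1)(X+1/p)=0$ where the diagonal torus acts trivially, and $X^2=\pm1/p$ where it acts by a nontrivial character.

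Write $f=\prod_{j=0}^aF_j(p^j\tau)$, where $a=v_p(N)$ and each $F_j$ is $1$ or an eta-quotient of level prime to $p$. Then $F_j\in\mathcal I_p$ by (F2). Put $H_0=F_0$ and $H_j=(U_pH_{j-1})F_j$. By induction, $H_j$ is a nonzero element of $\mathcal I_p$ and $U_p^jf=H_j\prod_{i>j}F_i(p^{i-j}\tau)$. The last assertion follows.
\end{proof}

\begin{lemm}\label{lemm:support}
Let $\ell\geq5$, and let $g$ be an eta-quotient of level prime to $\ell$.
\begin{enumerate}
\item[(a)] The set $\supp g$ contains an integer prime to $\ell$.
\item[(b)] Its image in $\Z/\ell^j\Z$ is stable under multiplication by squares of units.
\item[(c)] If $g$ has integral weight, then $\supp g$ meets every nonzero class modulo $\ell$.
\end{enumerate}
\end{lemm}
\begin{proof}
(a) The first two elements of $\supp g$ differ by $24n$, where $n$ is the least index with $r_n\neq0$.

(b) By (F1), the forms $g_{r,\ell^j}$ are the eigencomponents of $g$ under $\mat1{\ell^{-j}\Z_\ell}01$. The diagonal torus of $K_0$ fixes $g$ up to sign, and it permutes these components by multiplying $r$ by squares of units.

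(c) The group $K_0$ is perfect, so it fixes $g$. Hence $g(\tau/\ell)$ is fixed by the lower triangular subgroup of $\SL_2(\F_\ell)$. The representation it generates is a quotient of $\C[\PP^1(\F_\ell)]=1\oplus\mathrm{St}$. By (a), the irreducible summand $\mathrm{St}$ survives in this quotient. Our form is the image of a point on which the upper unipotent subgroup acts freely. The components of such a point at the nontrivial unipotent characters are nonzero vectors of $\mathrm{St}$. So $g_{r,\ell}\neq0$ for $r\not\equiv0\bmod\ell$.
\end{proof}

\begin{deff}
An eta-quotient $g$ of level prime to $\ell\geq5$ is \emph{$\ell$-degenerate} if $\supp g$ misses a nonzero class modulo $\ell$. An eta-quotient $f$ is \emph{$(p,D)$-recurrent} if it is annihilated by a nonzero polynomial in $U_p^2$ of degree at most $D$.
\end{deff}

By Lemma \ref{lemm:support}, an $\ell$-degenerate eta-quotient has half-integral weight, and all elements of its support that are prime to $\ell$ have the same Legendre symbol modulo $\ell$.

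\section{A bound for the weight}\label{sec:weight}

Fix a prime $p$. Let $0\neq g\in\M_k$, and let $\Omega\subseteq\PP^1(\Q_p)$ be compact and open. Choose a congruence group $\Gamma$ that preserves $\Omega$ and acts on $g$ by scalars. Set
\[
\mu_g(\Omega)=\frac{\pi/3}{\operatorname{vol}(\Gamma\backslash\uhp)}\sum_{x\in\Gamma\backslash(\Omega\cap\PP^1(\Q))}\operatorname{div}_x(g).
\]
Here $\operatorname{div}_x(g)$ is the order of $g$ in the local parameter at the cusp $x$, as in \cite[Section 3]{Zhu24}. This defines a positive measure on $\PP^1(\Q_p)$ that is independent of $\Gamma$. Conjugation preserves covolumes and orders, so
\begin{equation}\label{eq:equivariant}
\mu_{g|_k\gamma}(\Omega)=\mu_g(\gamma\Omega),\qquad\gamma\in\SL_2(\Q).
\end{equation}
By the valence formula the total mass is at most $k/12$, with equality if $g$ has no zeros in $\uhp$.

\begin{prop}\label{prop:weight}
Let $p\geq5$, and let $f$ be a $(p,D)$-recurrent holomorphic eta-quotient of weight $k$ and level $N$. Put $a=v_p(N)$. Then $k\leq7p^{4(a+1)D}$.
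\end{prop}
\begin{proof}
Put $Q=p^{2a+2}$ and $V=U_p^{2a+2}$. Then
\[
V^jf=Q^{-j}\sum_{b=0}^{Q^j-1}f\Bigl(\frac{\tau+24b}{Q^j}\Bigr).
\]
Call these summands the translates of depth $j$. The forms $V^jf$ with $0\leq j\leq D$ are nonzero by Lemma \ref{lemm:U}. They lie in a space of dimension at most $D$, so they are linearly dependent. Hence, for some $i$, the span of the translates of depth $i$ meets the span of those of depths $i+1,\dots,D$ nontrivially.

Choose a basis of each of these two spans among the translates, and take a minimal dependent subfamily $f_0,\dots,f_s$ of the two bases together. It meets both bases. We may therefore assume that $f_0$ has depth $i$ and that $f_1$ has depth $j>i$. Also $s<2Q^D$.

The Wronskian $W$ of $f_1,\dots,f_s$ is a nonzero element of $\M_{s(k+s-1)}$. By minimality, $W$ is proportional to the Wronskian of any $s$ of the forms $f_0,\dots,f_s$. Wronskians commute with slash operators, and differentiation does not lower the order at infinity. Thus
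\begin{equation}\label{eq:wronskian}
\mu_W\geq\sum_{r\neq t}\mu_{f_r}\qquad(0\leq t\leq s).
\end{equation}

The measure $\mu_f$ is invariant under $\mat1101$ and $\mat10N1$. Any disc $x+p\Z_p$ has $p$ disjoint translates under powers of the first matrix. The complement of $p^{-a}\Z_p$ has $p$ disjoint translates under powers of the second. Each of these sets therefore has mass at most $k/(12p)$.

Write $f_1=f((\tau+24b)/Q^j)$ and put $\Omega=-24b+Q^jp^{-a}\Z_p$. By \eqref{eq:equivariant}, the complement $\Omega^c$ satisfies $\mu_{f_1}(\Omega^c)\leq k/(12p)$. The affine map defining $f_0$ sends $\Omega$ into a disc $x+p\Z_p$, so $\mu_{f_0}(\Omega)\leq k/(12p)$. Apply \eqref{eq:wronskian} with $t=0$ on $\Omega$ and with $t=1$ on $\Omega^c$. This gives
\[
s(k+s-1)\geq(s+1)k-\frac{2k}p .
\]
Hence $k\leq\frac53s^2\leq7Q^{2D}$.
\end{proof}

\section{Separated factorizations}\label{sec:separated}

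The next lemma says that linearly independent modular forms remain independent over functions with a short period. It is essential that the bound in (a) does not involve $L$.

\begin{lemm}\label{lemm:independence}
Let $u_1,\dots,u_s$ be linearly independent holomorphic functions on $\uhp$ whose ratios are invariant under $\Gamma(L)$. Let $v_1,\dots,v_s$ be holomorphic functions of period $L/M$, not all zero, with $\sum u_iv_i=0$.
\begin{enumerate}
\item[(a)] If $M$ is square-free and prime to $L$, and has no prime factor below $4^6$, then $M\leq s^6$.
\item[(b)] If $M=p^E$, then $E$ is bounded in terms of $p$, $v_p(L)$ and $s$.
\end{enumerate}
\end{lemm}
\begin{proof}
All integrals are taken against the hyperbolic probability measure on a sufficiently small congruence quotient of $\uhp$. Put $u=(u_1,\dots,u_s)^{\mathrm T}$, and let $P(\tau)$ be the orthogonal projection of $\C^s$ onto $\C u(\tau)$. It is defined almost everywhere and is invariant under $\Gamma(L)$.

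We first arrange, as in \cite{BLY94}, that $\int P=I/s$. Consider the function $A\mapsto\int\log(|Au|/|u|)$ on $\SL_s(\C)$. Its integrand is always at least $-(s-1)\log\|A\|$. The integrand is at least $\log\|A\|+\log\epsilon$ unless $u/|u|$ lies within $\epsilon$ of a certain hyperplane. Since the $u_i$ are independent, $u$ lies in any given hyperplane only on a null set. By compactness, the exceptional set has measure less than $1/(2s)$ for small $\epsilon$, uniformly in the hyperplane. So the function tends to infinity with $\|A\|$ and attains a minimum. Differentiating at the minimum shows that $\int P=I/s$ after $u$ is replaced by $Au$. We change the $v_i$ accordingly.

By periodicity, $\sum_iu_i(\tau+Lb/M)v_i(\tau)=0$ for all integers $b$. For almost every $\tau$, the vectors $u(\tau+Lb/M)$ thus lie in one hyperplane. Hence the Hermitian matrix
\[
\overline P(\tau)=\frac1M\sum_{b\bmod M}P(\tau+Lb/M)
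\]
is singular, and the Hilbert--Schmidt norm of $\overline P-I/s$ is at least $1/s$.

The entries of $P-I/s$ are functions of mean zero on $\Gamma(L)\backslash\uhp$, and their squared norms have sum at most $1$. Let $\rho(x)$ be the supremum of $|\langle\varphi(\cdot+x),\varphi\rangle|$ over all $\varphi\in L^2(\Gamma(L)\backslash\uhp)$ of mean zero and norm $1$. Expanding the square gives
\begin{equation}\label{eq:mixing}
\frac1{s^2}\leq\int\|\overline P-I/s\|_{\mathrm{HS}}^2\leq\frac1M\sum_{b\bmod M}\rho(Lb/M).
\end{equation}

(a) Suppose $b/M$ has denominator $M'$. The correlation is then $\langle\prod_{p\mid M'}A_p\varphi,\varphi\rangle$, where $A_p$ averages over the $p^2+p$ cosets in $K_0\mat p00{1/p}K_0$. On a representation with Satake parameters $\alpha,\beta$, the eigenvalue of $A_p$ is
\[
\frac{p(\alpha/\beta+1+\beta/\alpha)-1}{p^2+p}.
\]
We have $p^{-1/4}\leq|\alpha|,|\beta|\leq p^{1/4}$ on the cuspidal spectrum \cite{GJ78}, and the continuous spectrum is tempered. So $A_p$ has norm at most $3p^{-1/2}$ on functions of mean zero. The right-hand side of \eqref{eq:mixing} is at most
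\[
\prod_{p\mid M}\bigl(p^{-1}+3p^{-1/2}\bigr)\leq\prod_{p\mid M}4p^{-1/2}\leq M^{-1/3}.
\]

(b) By the same spectral bound, which holds at ramified primes too, $\SL_2(\Q_p)$ acts on the adelic functions of mean zero by a strongly $L^{4+\epsilon}$ representation. By \cite{CHH88}, the matrix coefficients of unit vectors fixed by $K_0(v_p(L))$ tend to zero at infinity uniformly. Translation by $Lb/p^E$ acts trivially at the other primes. So the right-hand side of \eqref{eq:mixing} tends to zero as $E\to\infty$, at a rate depending only on $p$ and $v_p(L)$.
\end{proof}

For an eta-quotient $g$, let $V_\ell(g)$ be the span of the functions $g(\ell^{2j}\tau+24x)$ with $j\in\Z$ and $x\in\Z[1/\ell]$.

\begin{deff}
Let $f$ have level $N$. Let $f=gh$, where $g,h$ are holomorphic eta-quotients of levels dividing $N$. This factorization is \emph{$s$-separated} if, for every prime $\ell\nmid6N$, multiplication of functions annihilates no nonzero tensor of rank at most $s$ in $V_\ell(g)\otimes V_\ell(h)$.
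\end{deff}

\begin{prop}\label{prop:split}
Fix $k_0$. Let $f$ be a primitive holomorphic eta-quotient of weight at most $k_0$ and level $N$. Then $f$ has an $s$-separated factorization in each of the following cases.
\begin{enumerate}
\item[(a)] $\rad N\geq Cs^C$, where $C$ depends only on $k_0$.
\item[(b)] $N$ is sufficiently large in terms of $k_0$ and $s$.
\end{enumerate}
\end{prop}
\begin{proof}
We begin with an observation. Suppose $g$ has level $N_g$ and $h$ is a series in $q^{M/24}$. Take finitely many elements of $V_\ell(g)$ and of $V_\ell(h)$, and put $L=24N_g\ell^i$ with $i$ large. Then the former have $\Gamma(L)$-invariant ratios and the latter have period $L/M$. So Lemma \ref{lemm:independence} applies to any nonzero tensor annihilated by multiplication.

Mersmann's theorem \cite{Mer91,Bha17} states that, in each weight, only finitely many primitive holomorphic eta-quotients are not products of two holomorphic eta-quotients. Hence
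\[
f=\prod_{i=1}^tF_i(n_i\tau),\qquad t\leq2k_0,
\]
where the $F_i$ belong to a finite set of holomorphic eta-quotients depending only on $k_0$. Let $N_1$ be a common multiple of the levels in this set and of the primes below $4^6$. Since $f$ is primitive, no prime divides all the $n_i$.

(a) For a prime $p\mid N$ with $p\nmid N_1$, the set $I_p=\{i\colon p\mid n_i\}$ is nonempty and proper. For some $I$, the product $M$ of those $p$ with $I_p=I$ satisfies $M\geq(\rad N/N_1)^{1/2^t}$. This exceeds $s^6$ if $C$ is large. Put
\[
g=\prod_{i\notin I}F_i(n_i\tau),\qquad h=\prod_{i\in I}F_i(n_i\tau).
\]
The indices occurring in $g$ are prime to $M$, and those in $h$ are multiples of $M$. So there is no cancellation between $g$ and $h$, and their levels divide $N$. Lemma \ref{lemm:independence}(a) shows that the factorization is $s$-separated.

(b) By (a) we may assume that $\rad N$ is bounded. Then $v_p(N)$ is large for some bounded prime $p$. For each $w\geq0$, choose $E(w)>w$ so that Lemma \ref{lemm:independence}(b) excludes $M=p^{E(w)}$ for at most $s$ functions when $v_p(L)\leq w+3$. Order the factors so that $0=v_p(n_1)\leq\dots\leq v_p(n_t)$. We have $v_p(N)\leq v_p(n_tN_1)$ and $t\leq2k_0$. So when $v_p(N)$ is large enough, there is an $i<t$ with
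\[
v_p(n_{i+1})\geq E\bigl(v_p(n_iN_1)\bigr).
\]
Let $g$ be the product of the first $i$ factors, and let $h$ be the product of the others. Again they share no index, and the factorization is $s$-separated.
\end{proof}

\section{Finiteness for a single Hecke operator}\label{sec:one}

\begin{prop}\label{prop:degenerate}
Let $f=gh$ be an $s$-separated factorization of an eta-quotient of level $N$, and let $\ell\nmid6N$.
\begin{enumerate}
\item[(a)] If $f$ is $(\ell,D)$-recurrent and $s\geq2\ell^{2D}$, then $g$ and $h$ are both $\ell$-degenerate. In particular, $f$ has integral weight.
\item[(b)] If $s\geq\ell$, then $f$ is not $\ell$-degenerate.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Decreasing $D$ if necessary, we have $\sum_{j=0}^Dc_jU_\ell^{2j}f=0$ with $c_D\neq0$ and $D\geq1$. The left-hand side is the image under multiplication of
\[
\sum_{j=0}^Dc_j\sum_{r\bmod\ell^{2j}}g_{r,\ell^{2j}}(\tau/\ell^{2j})\otimes h_{-r,\ell^{2j}}(\tau/\ell^{2j})\ \in V_\ell(g)\otimes V_\ell(h).
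\]
This tensor has rank at most $2\ell^{2D}$, so it is zero.

Let $m\in\supp g$ be prime to $\ell$, and extract the coefficient of $q^{m/(24\ell^{2D})}$ in the first factor. Only the term with $j=D$ and $r\equiv m$ contributes. Thus $h_{-m,\ell^{2D}}=0$. By Lemma \ref{lemm:support}(b), it follows that
\[
\leg{-mm'}{\ell}=-1
\]
for all $m\in\supp g$ and $m'\in\supp h$ prime to $\ell$. Such $m$ and $m'$ exist by Lemma \ref{lemm:support}(a). So both factors are $\ell$-degenerate.

(b) By Lemma \ref{lemm:support}(c) we may assume that $f$ has half-integral weight. Then one factor has integral weight, and its support meets every nonzero class modulo $\ell$. The support of the other factor meets at least $(\ell-1)/2\geq2$ classes. So for every $r$, the tensor $\sum_{x\bmod\ell}g_{x,\ell}\otimes h_{r-x,\ell}$ is nonzero. Its rank is at most $\ell$. Hence its image $f_{r,\ell}$ is nonzero.
\end{proof}

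\begin{proof}[Proof of Theorem \ref{thm:one}]
Put $U=U_\ell^2$ and $T=T_{\ell^2}$. Formula \eqref{eq:T} gives $UT=U^2+\varepsilon_\ell(0)U+\ell^{2k-2}$ on formal series. By induction,
\[
U^jT^j=\bigl(U^2+\varepsilon_\ell(0)U+\ell^{2k-2}\bigr)^j.
\]
So if $P$ has degree $j$, then $U^jP(T)$ is a polynomial in $U$ of degree $2j$. The eta-quotients in question are therefore $(\ell,2d)$-recurrent, and Proposition \ref{prop:weight} gives (a).

By Propositions \ref{prop:split}(b) and \ref{prop:degenerate}(a), all but finitely many of them equal $g_0(A\tau)h_0(B\tau)$, with $g_0,h_0$ primitive, holomorphic and $\ell$-degenerate. The weights of $g_0,h_0$ are bounded by (a). By Proposition \ref{prop:degenerate}(b), neither has an $\ell$-separated factorization. Proposition \ref{prop:split}(b) then bounds their levels.
\end{proof}

\section{Local components of sums of eigenforms}\label{sec:exponents}

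We now extract information at the primes dividing the level. Call two irreducible automorphic representations \emph{nearly equivalent} if their local components are isomorphic at almost all primes. We use the following known results.
\begin{enumerate}
\item[(R1)] The members of a near equivalence class of cuspidal representations of $\SL_2$ have at most four different local components at each prime. Indeed, they arise from twists of one cuspidal representation of $\mathrm{GL}_2$ \cite[Theorem 4.1.2]{Ram00}, and local $L$-packets have at most four elements \cite{LL79}.
\item[(R2)] For genuine cuspidal representations of the metaplectic cover, including unary theta series, the corresponding number is at most two \cite{Wal91}; see also \cite{GI18}.
\item[(R3)] A principal series representation of $G_p$ has length at most two. It has a Jacquet module of dimension two, and an irreducible representation of $G_p$ has one of dimension at most two; see \cite{Gel76,Wal91}.
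\end{enumerate}

\begin{prop}\label{prop:local}
Let $f$ be a holomorphic eta-quotient of level $N$ that is a sum of at most $d$ eigenforms. Let $W$ be the representation of $G_p$ generated by $f$.
\begin{enumerate}
\item[(a)] The irreducible subquotients of $W$ fall into at most $8d$ isomorphism classes.
\item[(b)] If $p\geq5$, then $f$ is $(p,12d+v_p(N))$-recurrent.
\end{enumerate}
\end{prop}
\begin{proof}
Up to a nonzero scalar, $T_{\ell^2}$ is the generator of the spherical Hecke algebra of $G_\ell$. Given one eigenform, let $\mathcal E\subseteq\M_k$ consist of the forms that are spherical eigenvectors with the same eigenvalues at almost all $\ell$. This space is stable under $G_p$. By (R1) and (R2), $\mathcal E\cap\mathcal S_k$ is a direct sum of copies of at most four irreducible representations of $G_p$.

The constant term map embeds $\M_k/\mathcal S_k$ in a direct sum of global principal series indexed by Dirichlet characters $\omega$. With a fixed normalization, their Satake parameters are $(\omega(\ell)\ell^{k-1})^{\pm1}$. For $k\neq1$ these parameters determine $\omega$. For $k=1$ they determine $\omega$ up to inversion, because no group is a union of two proper subgroups. So $\mathcal E/(\mathcal E\cap\mathcal S_k)$ embeds in a direct sum of copies of at most two principal series of $G_p$. Now $W$ lies in a sum of $d$ spaces $\mathcal E$, and (R3) gives (a).

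Let $t\in G_p$ lift $\mat p00{1/p}$. By (R3) and the exactness of the Jacquet functor, $t$ satisfies a nonzero polynomial of degree at most $12d$ on the Jacquet module of $W$. The components of the rational matrix $\mat p00{1/p}$ away from $p$ act on $f$, hence on $W$, by a scalar. So on forms of period $24$ in $W$, the operator $U_p^2$ is a nonzero multiple of $t$ followed by averaging over $\mat1{\Z_p}01$.

Consequently there is a nonzero polynomial $P$ of degree at most $12d$ such that $P(U_p^2)f$ vanishes in the Jacquet module. By (F1), this means that a power of $U_p$ annihilates $P(U_p^2)f$. Lemma \ref{lemm:U} now gives $U_p^{2v_p(N)}P(U_p^2)f=0$.
\end{proof}

\begin{prop}\label{prop:exponents}
Let $f$ be a primitive holomorphic eta-quotient of level $N$ that is a sum of at most $d$ eigenforms. Then $v_p(N)\leq61+4\log_2d$ for every prime $p$.
\end{prop}
\begin{proof}
Put $a=v_p(N)$ and $c=\lfloor a/2\rfloor$. We may assume $c>30$. Put $e=\lceil(c+5)/2\rceil$. For $j\geq2$, identify $K_c(j)$ with its lift that fixes $\eta(p^c\tau)$. These lifts exist by (F2), and the preimage of $K_c$ normalizes them. Let $J=K_c(e)$.

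\emph{Step 1: $J$ acts through an abelian quotient.} For $0\leq j\leq a$ we have $K_c(c+3)\subseteq K_j(2)$. So $K_c(c+3)$ acts by signs on every $\eta(n\tau)$ with $n\mid N$. Each element of $K_c(c+4)$ is a square in $K_c(c+3)$, and hence fixes all these forms.

Use the coordinates in which $K_c=\SL_2(\Z_p)$, and let $\mathfrak g=\mathfrak{sl}_2(\Z_p)$. Since $c+4\leq2e-1$, the exponential induces an isomorphism of groups
\[
p^e\mathfrak g/p^{c+4}\mathfrak g\simeq J/K_c(c+4).
\]

\emph{Step 2: the characters occurring in $f$.} Write $f=gh$, where $g$ collects the factors with $v_p(n)\leq c$ and $h$ collects the others. Decompose $g=\sum g_\xi$ and $h=\sum h_{\xi'}$ into nonzero eigenvectors of $J$. By (F2), the lower triangular elements of $J$ act on $g$ by signs. So all the characters $\xi$ agree on these elements, and $\xi^2$ is trivial on them. The same holds for the $\xi'$ and the upper triangular elements.

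The two triangular subgroups generate $J$, so the products $\xi\xi'$ are pairwise distinct. The $\xi\xi'$-component of $f$ is therefore the nonzero function $g_\xi h_{\xi'}$. Thus \emph{every} product $\xi\xi'$ occurs in the representation $W$ generated by $f$.

For $Y=(Y_{ij})\in p^e\mathfrak g$ we can write
\[
\xi^2(\exp Y)=\psi(xY_{12}),\qquad\xi'^2(\exp Y)=\psi(yY_{21}),
\]
where $x,y\in p^{-c-4}\Z_p$ are defined modulo $p^{-e}\Z_p$. By (F1), the values of $x$ are the numbers $2p^{-c}\nu$, where $q^\nu$ occurs in $g$.

Since $f$ is primitive, there is a least index $n_1$ prime to $p$ with $r_{n_1}\neq0$. If $g$ begins with $q^{\nu_0}$, then its coefficient of $q^{\nu_0+n_1}$ is $-r_{n_1}$. Hence some $x$ has $v_p(x)\leq1-c$.

Similarly, the values of $y$ are, up to sign, the numbers $2p^c\nu$, where $q^\nu$ occurs in $h|\mat0{-1}10$. This form is a constant times $\prod_{v_p(n)>c}\eta(\tau/n)^{r_n}$. Two of its exponents differ by $1/n_2$, where $n_2$ is the largest index with $v_p(n_2)=a$ and $r_{n_2}\neq0$. So some $y$ has $v_p(y)\leq1+c-a\leq1-c$.

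Fix these $x$ and $y$. Since $g$ is an eigenvector of the diagonal torus, $u^2x$ also occurs for every $u\in\Z_p^\times$.

\emph{Step 3: an invariant of irreducible representations.} We have $(\xi\xi')^2(\exp Y)=\psi(\operatorname{tr}XY)$ with $X=\mat0yx0$. Suppose two such characters $\theta,\theta'$, with matrices $X,X'$, occur in the same irreducible representation of $G_p$. Some translate of a $\theta'$-eigenvector, say by $\gamma$, then has a nonzero $\theta$-component. Hence $\theta(z)=\theta'(\gamma^{-1}z\gamma)$ on $J\cap\gamma J\gamma^{-1}$.

The two lifts of a matrix have the same square. It follows that $X$ and $\gamma X'\gamma^{-1}$ define the same character of $p^e\mathfrak g\cap\gamma(p^e\mathfrak g)\gamma^{-1}$. Let $\Lambda\subseteq\frac12p^{-e}\mathfrak g$ be the dual lattice of $p^e\mathfrak g$. By duality, $X-\gamma X'\gamma^{-1}\in\Lambda+\gamma\Lambda\gamma^{-1}$. So some element of $X+\Lambda$ is conjugate to some element of $X'+\Lambda$. Since $e\leq c+2$, taking determinants gives
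\[
\det X\equiv\det X'\pmod{p^{-c-4-e}\Z_p}.
\]

\emph{Step 4: counting.} Every character of $J$ occurring in $W$ occurs in an irreducible subquotient. By Proposition \ref{prop:local}(a), the numbers $u^2xy$ take at most $8d$ values modulo $p^{-c-4-e}\Z_p$. Since $v_p(xy)\leq2-2c$, there are at most $8d$ squares of units modulo $p^{c-e-6}$. Hence $2^{c-e-9}\leq8d$. As $c-e\geq(c-6)/2$, we obtain $c\leq30+2\log_2d$. Finally, $a\leq2c+1$.
\end{proof}

\section{The main theorem: Finiteness in all weights and levels}\label{sec:main}

We first treat products of two unary theta series. By the example in the introduction, no single Hecke operator can exclude them. A \emph{unary theta series} here means a nonzero series $\sum_{x\in\Z}\varphi(x)x^\nu q^{tx^2/24}$, where $t\geq1$, $\nu\in\{0,1\}$, $\varphi$ is periodic, and $\varphi(x)x^\nu$ is even.

\begin{lemm}\label{lemm:binary}
Fix $d$, and fix eta-quotients $g_0,h_0$ that are unary theta series. For only finitely many coprime pairs $(A,B)$ is $g_0(A\tau)h_0(B\tau)$ a sum of at most $d$ eigenforms.
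\end{lemm}
\begin{proof}
Suppose that $f=g_0(A\tau)h_0(B\tau)=\sum a(m)q^{m/24}$ is such a sum, with $AB$ large. Its weight is integral, so $\varepsilon_\ell(m)$ is constant on the $m$ prime to $\ell$. By \eqref{eq:T} there are functions $\lambda_s,a_s$ with
\begin{equation}\label{eq:rank}
a(\ell^2m)=\sum_{s=1}^d\lambda_s(\ell)a_s(m)
\end{equation}
for all large primes $\ell$ and all $m$ prime to $\ell$. We construct a matrix $(a(\ell_j^2m_i))$ of rank $d+1$.

Write
\[
f=\sum_{x,y\in\Z}\Phi(x,y)q^{wQ(x,y)/24},\qquad\Phi(x,y)=\varphi_1(x)x^{\nu_1}\varphi_2(y)y^{\nu_2},
\]
where $Q=A'x^2+B'y^2$ is primitive. The integer $w$ is bounded, so $\Delta=-4A'B'$ tends to $-\infty$ with $AB$. Let $\mathcal O$ be the order of discriminant $\Delta$. Identify $\Z^2$ with the invertible ideal $\Lambda=\Z A'+\Z\sqrt{-A'B'}$. Then $Q(\alpha)$ is the norm of the integral ideal $\alpha\Lambda^{-1}$. Also $\overline\Lambda=\Lambda$, and $\Phi$ is invariant under $\alpha\mapsto-\alpha$ and $\alpha\mapsto\overline\alpha$.

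Let $R$ be an even common period of $\varphi_1,\varphi_2$. Fix a class $\alpha_0+R\Lambda$ on which $\varphi_1(x)\varphi_2(y)\neq0$. We have
\[
Q(\alpha_0+R\beta)+Q(\alpha_0-R\beta)-2Q(\alpha_0)=2R^2Q(\beta).
\]
By this identity, the primitivity of $Q$ and the Chinese remainder theorem, we can choose $\alpha_0$ so that the part $e$ of $Q(\alpha_0)$ supported at the primes of $R$ divides $2R^2$. Let $\mathfrak e$ be the corresponding part of $\alpha_0\Lambda^{-1}$. Let $\mathcal C$ be the set of classes $[\mathfrak e'\mathfrak e^{-1}]$, where $\mathfrak e'$ runs over the invertible integral ideals of norm $e$. The size of $\mathcal C$ is bounded.

The class group of $\mathcal O$ has order $\gg_\epsilon|\Delta|^{1/2-\epsilon}$ by Siegel's theorem. Its $4$-torsion has order $\ll_\epsilon|\Delta|^\epsilon$ by genus theory. So we can successively choose classes $c_0,\dots,c_d$ such that
\begin{equation}\label{eq:classes}
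c_i^2,\quad c_i^4,\quad c_i^2c_j^{\pm2}\ \ (i\neq j)\qquad\text{all lie outside }\mathcal C.
\end{equation}
Every ray class contains infinitely many split prime ideals. First choose such ideals $\mathfrak l_i\in c_i$, with distinct large prime norms $\ell_i$. Then, by approximation, choose $\alpha_i\in\alpha_0+R\Lambda$ with
\[
\alpha_i\Lambda^{-1}=\mathfrak e\,\mathfrak l_i^2\,\mathfrak p_i,
\]
where $\mathfrak p_i$ is split of prime norm $p_i\nmid R\Delta\ell_0\cdots\ell_d$. Since $p_i$ divides $Q(\alpha_i)$ exactly once, both coordinates of $\alpha_i$ are nonzero. So $\Phi(\alpha_i)\neq0$.

Suppose $\beta\in\Lambda$ and $Q(\beta)=ep_i\ell_j^2$. After conjugating $\beta$ if necessary, we have $\beta\Lambda^{-1}=\mathfrak e'\mathfrak b\mathfrak p_i$. Here $\mathfrak e'$ has norm $e$, and $\mathfrak b$ is one of $\mathfrak l_j^2$, $\overline{\mathfrak l}_j^2$ and $(\ell_j)$. Thus $c_i^2[\mathfrak b]^{-1}=[\mathfrak e'\mathfrak e^{-1}]\in\mathcal C$. By \eqref{eq:classes}, we get $j=i$, $\mathfrak b=\mathfrak l_i^2$ and $[\mathfrak e']=[\mathfrak e]$. Then $\mathfrak e'\overline{\mathfrak e}$ has a generator of norm $e^2<|\Delta|/4$, which must be $\pm e$. So $\mathfrak e'=\mathfrak e$ and $\beta=\pm\alpha_i$.

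With $m_i=wep_i$, the matrix $(a(\ell_j^2m_i))_{0\leq i,j\leq d}$ is therefore diagonal, with nonzero entries $4\Phi(\alpha_i)$. This contradicts \eqref{eq:rank}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be a primitive holomorphic eta-quotient of weight $k$ and level $N$ that is a sum of at most $d$ eigenforms. All constants below depend only on $d$.

By Proposition \ref{prop:exponents}, there is an $a_0$ with $v_p(N)\leq a_0$ for all $p$. Propositions \ref{prop:local}(b) and \ref{prop:weight}, with $p=5$, then bound $k$. It remains to bound $N$, so suppose that $N$ is large.

\emph{Step 1: half-integral weight.} We have $\rad N\geq N^{1/a_0}$. By Proposition \ref{prop:split}(a), $f$ has a factorization $f=gh$ that is $s$-separated for some $s$ exceeding a fixed positive power of $N$. By Proposition \ref{prop:local}(b), $f$ is $(\ell,12d)$-recurrent for every $\ell\nmid6N$. So Proposition \ref{prop:degenerate}(a) gives a $\delta>0$ such that
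\begin{equation}\label{eq:many}
g\text{ and }h\text{ are $\ell$-degenerate for every prime }\ell\leq N^\delta\text{ with }\ell\nmid6N.
\end{equation}
The least prime not dividing $6N$ is $O(\log N)$, so such primes exist. Hence $g$ and $h$ have half-integral weight, and $k$ is an integer. This proves the theorem in half-integral weight.

\emph{Step 2: the factors come from a finite set.} Write $g=g_0(A\tau)$ and $h=h_0(B\tau)$ with $g_0,h_0$ primitive. Then $A$ and $B$ are coprime, and \eqref{eq:many} holds for $g_0,h_0$ too. Let $N'$ be the level of $g_0$. It divides $N$, so $\rad N'\geq N'^{1/a_0}$. By Propositions \ref{prop:split}(a) and \ref{prop:degenerate}(b), there is a constant $C$ such that
\begin{equation}\label{eq:small}
N'\leq\ell^C\quad\text{whenever }\ell\nmid6N'\text{ and }g_0\text{ is $\ell$-degenerate}.
\end{equation}
In particular, $N'\ll(\log N)^C$.

Let $\ell'\ll\log(2N')$ be the least prime not dividing $6N'$. The forms $(g_0)_{r,\ell'}$ have bounded weight, and $\Gamma(24N'\ell'^2)$ acts on them by scalars. By the valence formula, there is an $X\leq(\log N)^{O(1)}$ such that each nonzero $(g_0)_{r,\ell'}$ has an element $m\leq X$ in its support.

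Let $m,m'\leq X$ be positive elements of $\supp g_0$, and suppose $mm'$ is not a square. By the Siegel--Walfisz theorem there are $\gg N^\delta/\log N$ primes $\ell\leq N^\delta$ with $\leg{mm'}\ell=-1$. Only $O(\log N)$ of them divide $6N$, so this contradicts \eqref{eq:many}. Hence the positive elements of $\supp g_0$ up to $X$ lie in one square class.

These elements therefore miss some nonzero class $r$ modulo $\ell'$. By the choice of $X$ we have $(g_0)_{r,\ell'}=0$, so $g_0$ is $\ell'$-degenerate. Now \eqref{eq:small} gives $N'\ll(\log(2N'))^C$, and $N'$ is bounded. The same argument applies to $h_0$. Thus $g_0$ and $h_0$ lie in a finite set.

\emph{Step 3: the factors are unary theta series.} Consider a member of this finite set whose support contains positive $m,m'$ with $mm'$ not a square. As in Step 2, it violates \eqref{eq:many} once $N$ is large. So each of $g_0,h_0$ is supported on a single square class, apart from the constant term.

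A theorem of Vign\'eras \cite{Vig77} (see also \cite{Bru98}) states that a holomorphic form of half-integral weight on $\Gamma_1(4n)$, supported on finitely many square classes, is a linear combination of theta series of weight $\frac12$ or $\frac32$. Applied to $g_0(24\tau)$ and $h_0(24\tau)$, it shows that $g_0$ and $h_0$ are unary theta series. Lemma \ref{lemm:binary} then bounds $A$ and $B$, and hence $N$.
\end{proof}

\section{Application: weakly admissible eta-quotients}\label{sec:application}

\begin{proof}[Proof of Corollary \ref{coro:admissible}]
The operators $T_{\ell^2}$ preserve $M_k(\Gamma_0(N),\chi)$ and $S_k(\Gamma_0(N),\chi)$. So a weakly admissible eta-quotient $f$ is an eigenform. Write $f=f_0(A\tau)$ with $f_0$ primitive. Rescaling by $A$ commutes with $T_{\ell^2}$ for $\ell\nmid6N$, so $f_0$ is an eigenform too. Theorem \ref{thm:main} leaves finitely many possibilities for $f_0$.

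On the other hand, for each odd prime $p$ the eta-quotient
\[
\frac{\eta(2p\tau)^5}{\eta(p\tau)^2\eta(4p\tau)^2}=\sum_{x\in\Z}q^{px^2}
\]
has weight $\frac12$ and level $4p$. By the basis theorem of Serre and Stark \cite{SS77}, it spans the space of forms with its weight, level and character. So it is weakly admissible.
\end{proof}

\section{Miscellaneous observations and open questions}\label{sec:misc}

\textbf{The complete list.} We have proved finiteness, but we have not produced the list. Our bounds are far too large for an enumeration. It would be interesting to know whether $12$, the weight of $\eta^{24}$, is the largest weight of an eta-quotient that is an eigenform.

\textbf{Effectivity.} In half-integral weight, the bounds in Theorem \ref{thm:main} can be computed from the finite sets in Mersmann's theorem. In integral weight the bound on the weight is still explicit. The bound on the level is not, because it relies on Siegel's theorem.

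\textbf{Eigenforms without zeros.} Are there only finitely many eigenforms on the groups $\Gamma_0(N)$, with arbitrary Dirichlet character, that have no zeros in $\uhp$, up to scalars and rescaling? Lemma \ref{lemm:independence} applies to arbitrary forms. However, Propositions \ref{prop:split} and \ref{prop:exponents} use the product structure of eta-quotients in an essential way.

\begin{thebibliography}{DKM85}
\bibitem[AI23]{AI23} B. Irez Aydin and I. Inam, \emph{On the Hecke eigenforms of half-integral weight and Dedekind-eta products}, arXiv:2301.08461.
\bibitem[Bha17]{Bha17} S. Bhattacharya, \emph{Finiteness of simple holomorphic eta quotients of a given weight}, Adv. Math. \textbf{308} (2017).
\bibitem[BLY94]{BLY94} J.-P. Bourguignon, P. Li and S.-T. Yau, \emph{Upper bound for the first eigenvalue of algebraic submanifolds}, Comment. Math. Helv. \textbf{69} (1994).
\bibitem[BM86]{BM86} W. D. Brownawell and D. W. Masser, \emph{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986).
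\bibitem[Bru98]{Bru98} J. H. Bruinier, \emph{On a theorem of Vign\'eras}, Abh. Math. Sem. Univ. Hamburg \textbf{68} (1998).
\bibitem[CHH88]{CHH88} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988).
\bibitem[DKM85]{DKM85} D. Dummit, H. Kisilevsky and J. McKay, \emph{Multiplicative products of $\eta$-functions}, Contemp. Math. \textbf{45} (1985).
\bibitem[Gel76]{Gel76} S. Gelbart, \emph{Weil's representation and the spectrum of the metaplectic group}, Lecture Notes in Math. 530, Springer, 1976.
\bibitem[GI18]{GI18} W. T. Gan and A. Ichino, \emph{The Shimura--Waldspurger correspondence for $\mathrm{Mp}_{2n}$}, Ann. of Math. \textbf{188} (2018).
\bibitem[GJ78]{GJ78} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978).
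\bibitem[How77]{How77} R. Howe, \emph{Kirillov theory for compact $p$-adic groups}, Pacific J. Math. \textbf{73} (1977).
\bibitem[Lem13]{Lem13} R. J. Lemke Oliver, \emph{Eta-quotients and theta functions}, Adv. Math. \textbf{241} (2013).
\bibitem[LL79]{LL79} J.-P. Labesse and R. P. Langlands, \emph{$L$-indistinguishability for $\mathrm{SL}(2)$}, Canad. J. Math. \textbf{31} (1979).
\bibitem[Mar96]{Mar96} Y. Martin, \emph{Multiplicative $\eta$-quotients}, Trans. Amer. Math. Soc. \textbf{348} (1996).
\bibitem[Mer91]{Mer91} G. Mersmann, \emph{Holomorphe $\eta$-Produkte und nichtverschwindende ganze Modulformen f\"ur $\Gamma_0(N)$}, Diplomarbeit, Bonn, 1991.
\bibitem[Ram00]{Ram00} D. Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\mathrm{SL}(2)$}, Ann. of Math. \textbf{152} (2000).
\bibitem[Ser85]{Ser85} J.-P. Serre, \emph{Sur la lacunarit\'e des puissances de $\eta$}, Glasgow Math. J. \textbf{27} (1985).
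\bibitem[SS77]{SS77} J.-P. Serre and H. M. Stark, \emph{Modular forms of weight $1/2$}, in: Modular functions of one variable VI, Lecture Notes in Math. 627, Springer, 1977.
\bibitem[Vig77]{Vig77} M.-F. Vign\'eras, \emph{Facteurs gamma et \'equations fonctionnelles}, in: Modular functions of one variable VI, Lecture Notes in Math. 627, Springer, 1977.
\bibitem[Vol85]{Vol85} J. F. Voloch, \emph{Diagonal equations over function fields}, Bol. Soc. Brasil. Mat. \textbf{16} (1985).
\bibitem[Wal91]{Wal91} J.-L. Waldspurger, \emph{Correspondances de Shimura et quaternions}, Forum Math. \textbf{3} (1991).
\bibitem[Yan14]{Yan14} Y. Yang, \emph{Modular forms of half-integral weights on $\mathrm{SL}(2,\Z)$}, Nagoya Math. J. \textbf{215} (2014).
\bibitem[Zhu24]{Zhu24} X.-J. Zhu, \emph{Dimension formulas for modular form spaces of rational weights, the classification of eta-quotient characters and an extension of Martin's theorem}, arXiv preprint, 2024.
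\end{thebibliography}

\end{document}
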